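\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\C{{\mathbb C}}\def\P{{\mathbb P}}\def\OO{{\mathbb O}}
\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}\def\cS{{\mathcal S}}\def\cW{{\mathcal W}}
\def\fg{{\mathfrak g}}\def\fh{{\mathfrak h}}\def\fn{{\mathfrak n}}
\def\DA{{\rm A}}\def\DB{{\rm B}}\def\DC{{\rm C}}\def\DD{{\rm D}}
\def\DE{{\rm E}}\def\DF{{\rm F}}\def\DG{{\rm G}}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Morphisms between rational homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the morphisms from a rational homogeneous variety of a simple group of rank at least five to a rational homogeneous variety of Picard number one whose Coxeter number is not larger. Unless it factors through a projective space or a quadric, such a morphism is a natural projection followed by a linear map in the classical types, and by an isomorphism in the exceptional ones. For maps to Grassmannians, linearity persists well beyond the Coxeter number. We also show that, for any rational homogeneous variety $X$ of Picard number one, the morphisms from $X$ to the Grassmannians of subspaces of $\C^m$ have bounded degree if and only if $m\le\dim X$.
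\end{abstract}

\maketitle

\section{Introduction}

Let $\Gr(\ell,V)$ be the Grassmannian of $\ell$-dimensional subspaces of a complex vector space $V$. Tango \cite{Ta} proved that every morphism $\P^n\to\Gr(\ell,V)$ is constant if $\dim V\le n$. Naldi and Occhetta \cite{NO} extended this to morphisms between Grassmannians. Occhetta and Tondelli \cite{OT} then treated the borderline case: a nonconstant morphism $\Gr(k,V)\to\Gr(\ell,V)$ is an isomorphism, unless its source is a projective space. This explains the scarcity of the nesting maps of De Concini and Reichstein \cite{DCR}, which send each subspace to one containing it.

The same problem can be posed for any rational homogeneous varieties, and three kinds of results are known. Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS1} classified the nestings, that is, the sections of the projections $G/P\to G/P'$, for classical $G$. The same authors \cite{MOS2}, and Hu, Li and Liu \cite{HLL}, showed that morphisms to a variety of classical type are constant when the source has larger effective good divisibility than the target. Finally, surjective morphisms are described by theorems of Paranjape and Srinivas \cite{PS}, Hwang and Mok \cite{HM}, and Lau \cite{Lau}.

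The aim of this paper is to describe the morphisms themselves, with no assumption of incidence, surjectivity or degree, and allowing different groups on the two sides. For classical groups the answer is given by the following notion.

\begin{definition}\label{def:linear}
Let $X$ parametrize the $k$-dimensional subspaces $\Lambda$ of a vector space $E$, or those that are isotropic for a nondegenerate symmetric or skew-symmetric form (we take one connected component if there are two). A morphism $f:X\to\Gr(\ell,V)$ is \emph{linear} if, possibly after composing with the duality $\Gr(\ell,V)\simeq\Gr(\dim V-\ell,V^\vee)$, there exist a subspace $K\subset V$ and a linear map $L:E\to V/K$, injective on every $\Lambda$, such that $f(\Lambda)/K=L(\Lambda)$. If $X$ has several descriptions of this kind, any of them may be used.
\end{definition}

As in \cite{MOS1}, we write $\cD(I)$ for the variety given by a set $I$ of marked nodes in a Dynkin diagram $\cD$. We denote by $h(\cD)$ the Coxeter number. The inclusions $\DC_n(k)\subset\DA_{2n-1}(k)$ and $\DB_n(k)\subset\DD_{n+1}(k)$, $k<n$, which come from diagram foldings, are linear. So is the non-equivariant morphism $\DB_n(k)\to\DA_{2n-1}(k)$ obtained by projecting from a non-isotropic vector. In all three examples the Coxeter numbers agree. Our main result is the following.

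\begin{theorem}\label{thm:main}
Let $\cD$ and $\cD'$ be connected Dynkin diagrams, where $\cD$ has at least five nodes and $h(\cD')\le h(\cD)$. Every nonconstant morphism $\cD(I)\to\cD'(j)$ is a natural projection $\cD(I)\to X=\cD(I_0)$ followed by a finite morphism $f:X\to\cD'(j)$, and one of the following holds:
\begin{enumerate}
\item $X$ is a projective space or a quadric;
\item $\cD$ and $\cD'$ are classical, and $f$ is linear as a map to the Grassmannian containing $\cD'(j)$;
\item $\cD=\cD'$ is $\DE_6$, $\DE_7$ or $\DE_8$, and $f$ is an isomorphism.
\end{enumerate}
\end{theorem}

Since $\cD'(J)\subset\prod_{j\in J}\cD'(j)$, the theorem applies to each component of a morphism to a variety of higher Picard number, and in particular to nestings. For classical targets we go beyond the Coxeter number. Set:
$$
\begin{array}{c|ccccccc}
\cD&\DA_n&\DB_n&\DC_n&\DD_n&\DE_6&\DE_7&\DE_8\\\hline
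h(\cD)&n+1&2n&2n&2n-2&12&18&30\\
\nu(\cD)&2n-2&4n-8&3n-3&4n-10&16&26&46
\end{array}
$$

\begin{theorem}\label{thm:linear}
Let $\cD$ be connected with $n\ge5$ nodes, and let $f:X=\cD(I)\to\Gr(\ell,V)$ be a finite morphism, with $I\ne\emptyset$ and $\dim V\le\nu(\cD)$. Then either $X$ is a projective space or a quadric, or $\cD$ is classical and $f$ is linear.
\end{theorem}

The bound is sharp for $\DA_n$, $\DD_5$ and $\DE_6$. Indeed, $\DA_n(2)$, $\DD_5(5)$ and $\DE_6(1)$ have dimension $\nu$, so they have finite maps of arbitrarily large degree onto $\P^\nu$. Our last result shows that, in every type and rank, the dimension is exactly the threshold for unbounded degree.

\begin{theorem}\label{thm:degree}
Let $X$ be a rational homogeneous variety of Picard number one, with ample generator $\cO_X(1)$ and Fano index $i_X$. Let $f:X\to\Gr(\ell,V)$ be a morphism with $f^*\cO(1)=\cO_X(d)$. If $\dim V\le\dim X$, then $2d<i_X$.
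\end{theorem}

The first two theorems leave out the sources of rank at most four, and we do not classify the morphisms in case (1). Theorem \ref{thm:degree} suggests that a description by homogeneous bundles holds whenever $\dim V\le\dim X$ and $X$ has Picard number one. We do not prove this.

The Chern class computations of \cite{MOS1} are replaced here by two arguments. For classical targets we pull back the rank one cotangent vectors of the Grassmannian, and show that they lie in a small nilpotent orbit. This is in the spirit of the use of distinguished directions in \cite{HM}, and the correspondence between orbits that appears is reminiscent of the shared orbits of Brylinski and Kostant \cite{BK}. For exceptional targets we lift the map in cohomology to a polynomial map on a Cartan subalgebra, and restrict it to the surfaces and threefolds defined by the invariants of low degree. For recent work on the cohomological action of self-maps, see \cite{DHZ} and \cite{Lin}. The latter uses the quantum deformation of the cohomology of Grassmannians, which corresponds to our curve $M_1$ in type $\DA$.

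\medskip
\noindent{\bf Description of the contents of the paper.} Section \ref{sec:prelim} collects facts on nilpotent orbits and reflection groups. In Section \ref{sec:orbit} we attach an orbit to every morphism to a Grassmannian, and deduce Theorem \ref{thm:degree} and the exceptional cases of Theorem \ref{thm:linear}. The classical cases occupy Section \ref{sec:classical}. Section \ref{sec:exc} deals with exceptional targets, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Rational homogeneous varieties}
We work over $\C$, and $\P(E)$ is the space of lines in $E$. Let $G$ be a simple group with Lie algebra $\fg$, Cartan subalgebra $\fh$, Weyl group $W$ and diagram $\cD$. A morphism from $\cD(I)$ to a projective variety pulls back an ample class to a dominant weight $u$. It factors as the projection onto $\cD(I_0)$ followed by a finite morphism, where $I_0$ is the support of $u$. The dimension of $\cD(I_0)$ is the number of positive roots not orthogonal to $u$.

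We use two facts from the list of these dimensions. If $\cD$ has at least three nodes and $0<\dim\cD(I)<h(\cD)$, then $\cD(I)$ is $\DA_n(1)$, $\DA_n(n)$, $\DB_n(1)$ or $\DC_n(1)$. The least positive dimensions for $\DE_6$ and $\DE_8$ are $16$ and $57$.

We also need the following consequence of the main theorem of \cite{Lau}, which extends \cite{HM} to arbitrary Picard number.

\begin{theorem}\label{thm:lau}
Let $G$ be simple. A finite surjective morphism from $G/P$ onto a projective manifold other than a projective space is an isomorphism.
\end{theorem}

\subsection{Nilpotent orbits}\label{ssec:nilp}
Let $X=G/P$. The Killing form identifies $T_x^\vee X$ with the nilradical $\fn_x\subset\fg$ of the stabilizer of $x$. The resulting map $\mu:T^\vee X\to\fg$ is proper and generically finite onto its image, with fibers $X_\eta=\{x\mid\eta\in\fn_x\}$. If $\OO$ is the orbit of $\eta\in\fn_x$, then
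\begin{equation}\label{eq:semismall}
\dim(\OO\cap\fn_x)\le\tfrac12\dim\OO,\qquad \codim X_\eta\ge\tfrac12\dim\OO.
\end{equation}
The first inequality follows from \cite[Theorem 3.3.7]{CG}. It is equivalent to the second, by computing $\dim\mu^{-1}(\OO)$ in two ways.

For classical $\fg$ with natural representation $E$ of dimension $N$, we regard $\fg$ as a subspace of $E\otimes E^\vee$, or as $S^2E$, or as $\bigwedge^2E$. We write $a\cdot b$ for $a\otimes b$, $ab$ or $a\wedge b$, respectively, and call these elements \emph{decomposable}. They are the elements of rank at most one in type $\DA$, and of rank at most two in the other types.

Let $\cD$ have at least five nodes. The least dimension of an orbit of indecomposable nilpotent elements is attained by the partitions $(2^2,1^{N-4})$ for $\mathfrak{sl}_N$, $(2^3,1^{N-6})$ for $\mathfrak{sp}_N$ and $(2^4,1^{N-8})$ for $\mathfrak{so}_N$. These dimensions are $4N-8$, $3N-6$ and $4N-20$. In $\DE_6$, $\DE_7$, $\DE_8$ the minimal orbit has dimension $2h-2$, and the next one has dimension $32$, $52$, $92$ (see \cite[Chapters 6 and 8]{CM}). Therefore:

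\begin{lemma}\label{lem:small}
A nonzero nilpotent orbit of dimension smaller than $2\nu(\cD)$ consists of decomposable elements if $\cD$ is classical, and is the minimal orbit if $\cD$ is of type $\DE$.
\end{lemma}

\subsection{Some lemmas on reflection groups}
Let $H$ be a finite complex reflection group acting on $U$, with basic invariants $F_1,\dots,F_s$ and coinvariant algebra $C_H=\C[U]/(F_1,\dots,F_s)$. Each mirror is fixed pointwise by a cyclic group of some order $e$, whose nontrivial eigenvector we call its root. The discriminant $\delta$ is the product of the $e$-th powers of the equations of the mirrors, written as a polynomial in the $F_i$. For a linear form $u$, let $\hgt_H(u)$ be the largest $p$ such that $u^p\ne0$ in $C_H$.

\begin{lemma}\label{lem:height}
The number $\hgt_H(u)$ is the sum of the integers $e-1$ over the mirrors whose root is not annihilated by $u$.
\end{lemma}

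\begin{proof}
By \cite{St}, a polynomial vanishes in $C_H$ if and only if, as a differential operator, it annihilates the product of the $(e-1)$-th powers of the roots. The operator $u$ is a directional derivative, and the stated sum is the degree of that product in this direction.
\end{proof}

\begin{lemma}\label{lem:normal}
If the restriction of $\delta$ to the linear space $\Pi=\{F_1=\dots=F_k=0\}\subset U/H$ is nonzero and squarefree, then the scheme $M=\{F_1=\dots=F_k=0\}\subset U$ is normal and irreducible.
\end{lemma}

\begin{proof}
The scheme $M$ is a complete intersection, finite over $\Pi$ and \'etale outside $\{\delta=0\}$. At a general point of any component of $\Pi\cap\{\delta=0\}$, the hypersurface $\{\delta=0\}$ is smooth and transverse to $\Pi$. A point above it lies on only one mirror: otherwise the discriminant of its stabilizer would have larger degree than all the basic invariants, hence no linear term. So the quotient map is locally $(y,z)\mapsto(y^e,z)$, and $M$ is smooth there. Thus $M$ is normal by Serre's criterion. Being a cone, it is connected, hence irreducible.
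\end{proof}

\begin{lemma}\label{lem:trace}
Let $M\to M'$ be a finite surjective morphism of irreducible affine varieties, with $M'$ normal. Then $\C[M']/\mathfrak a\to\C[M]/\mathfrak a\C[M]$ is injective for every ideal $\mathfrak a$.
\end{lemma}

\begin{proof}
The normalized trace is a $\C[M']$-linear retraction $\C[M]\to\C[M']$.
\end{proof}

\section{The nilpotent orbit of a morphism}\label{sec:orbit}

Let $f:X=G/P\to\Gr(\ell,V)$ be nonconstant, let $m=\dim V$, and let
$$0\to\cS\to V\otimes\cO_X\to\cQ\to0$$
be the pullback of the universal sequence. The differential $df_x:T_xX\to\Hom(\cS_x,\cQ_x)$ defines a bilinear map
$$\eta_x:\cS_x\times\cQ_x^\vee\longrightarrow\fn_x\subset\fg,\qquad
\eta_x(v,\varphi)(\tau)=\varphi\big(df_x(\tau)v\big).$$
If $f$ is finite, then $df_x$ is injective for general $x$, so the values of $\eta_x$ span $\fn_x$.

The total spaces of $\cS$, $\cQ^\vee$ and $\cS\oplus\cQ^\vee$ map properly to $V$, $V^\vee$ and $V\times V^\vee$. For a general triple $(x,v,\varphi)$, let $Z_v$, $Z_\varphi$ and $Z_{v,\varphi}$ be the connected components through $x$ of the corresponding fibers. By generic smoothness they are smooth projective subvarieties of $X$. A constant vector $v$ stays in $\cS$ to first order along $\tau$ exactly when $df_x(\tau)v=0$, and similarly for $\varphi$. Hence their conormal spaces at $x$ are, respectively,
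\begin{equation}\label{eq:conormal}
\eta_x(v,\cQ_x^\vee),\qquad\eta_x(\cS_x,\varphi),\qquad
\eta_x(v,\cQ_x^\vee)+\eta_x(\cS_x,\varphi).
\end{equation}
Let $\OO$ be the orbit of $\eta_x(v,\varphi)$ for a general triple. It is nonzero, and all the values of all the maps $\eta_x$ lie in its closure.

\begin{proposition}\label{prop:key}
Let $(x,v,\varphi)$ be general, $Z=Z_{v,\varphi}$ and $\eta=\eta_x(v,\varphi)$. Then $\eta_y(v,\varphi)=\eta$ for every $y\in Z$, and
$$\codim Z=\codim X_\eta=\tfrac12\dim\OO\le m-1.$$
\end{proposition}

\begin{proof}
The map $y\mapsto\eta_y(v,\varphi)$ is a morphism from the connected projective variety $Z$ to $\fg$, so it is constant. Thus $Z\subset X_\eta$, and (\ref{eq:semismall}) gives $\codim Z\ge\codim X_\eta\ge\frac12\dim\OO$.

The last space in (\ref{eq:conormal}) is the image of the differential of the bilinear map $\eta_x$ at the general point $(v,\varphi)$. Hence $\codim Z$ is the dimension of the image of $\eta_x$, which is at most $\frac12\dim\OO$ by (\ref{eq:semismall}). Finally, the first two spaces in (\ref{eq:conormal}) have dimensions at most $m-\ell$ and $\ell$, and both contain $\eta\ne0$.
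\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
We may assume that $f$ is nonconstant. As $m\le\dim X$, Proposition \ref{prop:key} gives $z:=\dim Z=\dim X_\eta>0$. Let $\cW$ be the total space of $\cS\oplus\cQ^\vee$. Its canonical bundle is the pullback of $\cO_X(2d-i_X)$. The general fiber $Z$ has trivial normal bundle in $\cW$, so $\omega_Z=\cO_Z(2d-i_X)$.

The canonical bundle of $T^\vee X$ is trivial, so $R^z\mu_*\cO=0$ by the Grauert--Riemenschneider theorem. Since $z$ is the dimension of the fiber $\mu^{-1}(\eta)$, base change in top degree gives $H^z(\mu^{-1}(\eta),\cO)=0$. This group surjects onto $H^z(Z,\cO_Z)$. By Serre duality $\omega_Z$ has no sections, and since $\cO_X(1)$ is very ample we get $2d<i_X$.
\end{proof}

\begin{proposition}\label{prop:E}
If $\cD$ is of type $\DE$ and $m\le\nu(\cD)$, then every morphism $\cD(I)\to\Gr(\ell,V)$ is constant.
\end{proposition}

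\begin{proof}
Otherwise $\OO$ is the minimal orbit, by Proposition \ref{prop:key} and Lemma \ref{lem:small}. The first two spaces in (\ref{eq:conormal}) are linear subspaces of $\overline\OO$. They meet nontrivially and their sum has dimension $h-1$, so one of them has dimension $r\ge h/2$.

By Borel's fixed point theorem, $\overline\OO$ contains an $r$-dimensional subspace spanned by root vectors. A sum of two root vectors of distinct roots is in $\overline\OO$ only if the roots form an angle $\pi/3$. Hence these $r$ roots span a lattice of type $\DA_r$. This forces $r\le5$, $7$, $8$ for $\DE_6$, $\DE_7$, $\DE_8$, whereas $h/2=6$, $9$, $15$.
\end{proof}

\section{Morphisms from varieties of classical type}\label{sec:classical}

In this section we prove Theorem \ref{thm:linear} for classical $\cD$. We assume that $X$ is neither a projective space nor a quadric. We also replace $\DB_n(n)$ by the isomorphic variety $\DD_{n+1}(n+1)$, which has a larger $\nu$. By Proposition \ref{prop:key} and Lemma \ref{lem:small}, all the values of $\eta_x$ are decomposable.

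We fix a general point $x$ and write $\fn=\fn_x$. The point $x$ is a flag in $E$, isotropic in types $\DB$, $\DC$, $\DD$, where $N\ge10$. If both spinor nodes of $\DD_n$ are marked, we represent them by a single subspace of dimension $n-1$. Then $\fn=\sum\Lambda\cdot\Lambda^\perp$, the sum running over the members of the flag. Two consequences will be used repeatedly:
\begin{enumerate}
\item[(a)] The elements of $\fn$ have no common factor, as $X$ is neither a projective space nor a quadric.
\item[(b)] In types $\DB$, $\DC$, $\DD$, the \emph{support} of $\fn$, that is, the smallest $T\subset E$ with $\fn\subset T\cdot T$, is the orthogonal of the smallest member of the flag. Its dimension is at least five.
\end{enumerate}

\subsection{The differential at a general point}

\begin{lemma}\label{lem:AB}
There are linear maps $A$ on $\cS_x$ and $B$ on $\cQ_x^\vee$, with values in $E$ (in type $\DA$, one in $E$ and one in $E^\vee$), such that $\eta_x(v,\varphi)=A(v)\cdot B(\varphi)$. They have rank at least two, and are unique up to $(A,B)\mapsto(tA,t^{-1}B)$.
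\end{lemma}

\begin{proof}
The statement is symmetric, so we write $\eta_x$ as $\beta:U\times U'\to\fn$ without specifying which factor is $\cS_x$. It is classical that a linear space of decomposable elements is of one of two kinds. Either it has a common factor (\emph{first kind}), or it has none, and then it lies in $S^2T$ with $\dim T=2$ or equals $\bigwedge^2T$ with $\dim T=3$ (\emph{second kind}). The second kind does not occur in type $\DA$.

Let $u\in U$ and $u'\in U'$ be general. If $\beta(u,U')$ were a line, then $\beta(U,u')$ would contain all values of $\beta$ and be equal to $\fn$, contradicting (a) or (b). So both spaces have dimension at least two, and a common factor is unique up to a scalar when it exists. We distinguish three cases.

\emph{Both spaces are of the second kind}, with supports $T(u)$ and $T'(u')$. In the symplectic case both supports equal that of $\beta(u,u')$. They are therefore constant, against (b). In the orthogonal case $\beta(u,u')$ defines a plane $\Pi(u,u')\subset T(u)\cap T'(u')$. Fix general $u_1',u_2'$. The planes $\Pi(u,u_1')$ and $\Pi(u,u_2')$ span $T(u)$, so they meet in a line of $T'(u_1')\cap T'(u_2')$. As $u$ varies, $\Pi(u,u_1')$ is a general plane of $T'(u_1')$, so this intersection has dimension at least two. Thus every $T(u)$ lies in the space $T'(u_1')+T'(u_2')$ of dimension at most four, against (b).

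\emph{The space $\beta(u,U')$ is of the second kind, and $\beta(U,u')$ has a common factor $b(u')$.} The span $\Pi$ of the vectors $b(u')$ is contained in every $T(u)$. By (a) and (b), it is neither a line nor equal to $T(u)$. So we are in the orthogonal case, $\dim\Pi=2$ and $\fn\subset\Pi\wedge E$. As $\dim\Lambda^\perp\ge5$, every member $\Lambda$ of the flag lies in $\Pi$. Since $X$ is not a quadric, $\Pi$ is itself a member.

Hence $X$ projects onto the variety of isotropic planes. This is a contact manifold of dimension $2N-7$, whose contact form at $\Pi$ spans $\bigwedge^2\Pi$. By (\ref{eq:conormal}), the subvariety $Z_u$ has conormal space $\bigwedge^2T(u)\supset\bigwedge^2\Pi$ at its general points. Its image is then an integral subvariety of codimension at most three. This is impossible, since integral subvarieties have dimension at most $N-4$.

\emph{Both spaces have common factors}, $a(u)$ and $b(u')$. Represent $a$ and $b$ by homogeneous polynomial maps with coprime components. By (a), neither is projectively constant. In particular they are not proportional for general $u,u'$, and in type $\DA$ they lie on different sides of the tensor product. Therefore $\beta=\gamma\,a\cdot b$ for a rational function $\gamma$.

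We claim that the components of $a\cdot b$ are coprime. If not, we are in the orthogonal case and $[a(u)]=[b(u')]$ along a hypersurface. Then $b$ has infinitely many fibers of codimension one, and $a$ and $b$ have the same curve as their image in $\P(E)$. The linear space $\beta(u,U')$ has dimension at most two, so this curve is planar, against (b).

Thus $\gamma$ is a polynomial. Comparing degrees, $a$ and $b$ are linear and $\gamma$ is constant. Uniqueness follows from that of the common factors.
\end{proof}

By uniqueness, $A$ and $B$ can be chosen to depend holomorphically on $x$ near a general point. Let $E_A$ and $E_B$ be their images, so that $E_A\cdot E_B$ spans $\fn$. Composing $f$ with duality exchanges $A$ and $B$.

\begin{lemma}\label{lem:images}
Possibly after this exchange, the flag $x$ consists of a single subspace $\Lambda$, of dimension $k\ge2$, and:
\begin{enumerate}
\item $E_A=\Lambda$, or $X$ is a spinor variety and $E_A$ is a hyperplane of $\Lambda$;
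\item $E_B=\Lambda^\perp$ in types $\DA$ and $\DC$, while $E_B+\C a=\Lambda^\perp$ for general $a\in E_A$ in types $\DB$ and $\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
In type $\DA$ we arrange that $E_A\subset E$. Then $E_B\subset E_A^\perp$, since the elements of $\fn$ are traceless. In the other types the trace form vanishes on $\fn$, which means that
$$(a,a')(b,b')=(a,b')(a',b)\qquad\text{for all } a,a'\in E_A,\ b,b'\in E_B,$$
where $(\ ,\ )$ is the form on $E$. Suppose that $(a_0,b_0)\ne0$ for some $a_0,b_0$. Taking $a=a'=a_0$ and $b=b'=b_0$, we see that the form is symmetric, and that we may normalize $(a_0,a_0)=(b_0,b_0)=(a_0,b_0)=1$. The identity then gives $(e,e')=(e,a_0)(e',a_0)$ on $E_A+E_B$. So the form has rank one on the support of $\fn$. By (b) this happens only for $\DB_n(n)$, which we have excluded. Hence $E_A\perp E_B$, and by the identity one of the two spaces, say $E_A$, is isotropic.

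In all types $\fn$ is now contained in $E_A\cdot E_A^\perp$, the nilradical of the stabilizer of $E_A$. So the stabilizer of $x$ contains that of $E_A$, which gives the first assertion and (1).

Statement (2) is clear in type $\DA$. In the other types $E_A+E_B=\Lambda^\perp$ by (b), and $\fn$ maps onto the symmetric or exterior square of $\Lambda^\perp/E_B$. This map is zero, because $\fn$ is spanned by $E_A\cdot E_B$, and (2) follows.
\end{proof}

Note that $\dim E_B\ge2$ in type $\DA$, and $\dim E_B\ge N-k-1\ge4$ in the other types.

\subsection{The subvarieties $Z_v$}
Let $R_0$ be $\P(E)$ in types $\DA$ and $\DC$, and the quadric of isotropic lines in types $\DB$ and $\DD$. We also write $\Lambda$ for the tautological bundle on $X$. The map $\P(\Lambda)\to R_0$ is smooth, with irreducible fibers $X_a=\{y\in X\mid a\in\Lambda_y\}$. The conormal space of $X_a$ at $x$ is $a\cdot\Lambda^\perp$, the space of elements of $\fn$ having $a$ as a factor.

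\begin{lemma}\label{lem:Zv}
Let $(x,v)$ be general and $a=A(v)$. Then $[A_y(v)]=[a]$ for general $y\in Z_v$, and $Z_v=X_a$.
\end{lemma}

\begin{proof}
By (\ref{eq:conormal}) and Lemma \ref{lem:images}, the conormal space of $Z_v$ at $x$ is $a\cdot\Lambda^\perp$. So the second assertion follows from the first. For the first, it suffices to show that the linear map
$$\epsilon:T_xZ_v\to E/\C a,\qquad\tau\mapsto\partial_\tau\big(A_y(v)\big)$$
is zero.

Let $\varphi$ be general and $b=B(\varphi)$. By Proposition \ref{prop:key}, for $\tau\in T_xZ_{v,\varphi}$ we have
$$\partial_\tau a\cdot b+a\cdot\partial_\tau b=0.$$
In types $\DA$ and $\DC$ this gives $\epsilon(\tau)=0$. In types $\DB$ and $\DD$ it gives $\epsilon(\tau)\in\C b$ modulo $a$, so $\epsilon$ vanishes on $T_xZ_{v,\varphi}\cap T_xZ_{v,\varphi'}$ for general $\varphi,\varphi'$.

It remains to see that these subspaces span $T_xZ_v$. Let $\omega\in\fn$ annihilate all of them, and let $\bar\omega$ be its reduction modulo $a$. In types $\DA$ and $\DC$, (\ref{eq:conormal}) shows that every general $b\in E_B$ is a factor of $\bar\omega$, so $\bar\omega=0$. In types $\DB$ and $\DD$, it shows that $\bar\omega\in\bigwedge^2(E/\C a)$ vanishes modulo a general plane of $\Lambda^\perp/\C a$, hence modulo every such plane. As $\dim\Lambda^\perp/\C a\ge4$, any two linear forms on $E/\C a$ vanish on one of these planes, so again $\bar\omega=0$. Thus $\omega\in a\cdot\Lambda^\perp$, and $\omega$ annihilates $T_xZ_v$.
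\end{proof}

\begin{lemma}\label{lem:kernel}
The subspace $K=\ker A\subset V$ does not depend on the general point $x$.
\end{lemma}

\begin{proof}
The kernel of $A$ consists of the vectors annihilated by all the maps $df_x(\tau)$. Let $s$ be a local section of it, viewed as a function with values in $V$. Its first derivatives lie in $\cS$. The symmetry of its second derivatives gives $df(\tau')\partial_\tau s=df(\tau)\partial_{\tau'}s$. Setting $\psi(\tau)=A(\partial_\tau s)$, we obtain
$$\big(\psi(\tau)\cdot b\big)(\tau')=\big(\psi(\tau')\cdot b\big)(\tau)\qquad\text{for all }b\in E_B,\ \tau,\tau'\in T_xX.$$
Let $\tau$ be the value at $x$ of a root vector $\xi\in\fg$. As an endomorphism of $E$, $\xi$ has rank one in type $\DA$ and at most two otherwise. If $b$ is orthogonal to $\xi(E)$, the right hand side vanishes for all $\tau'$, so $\psi(\tau)\cdot b=0$. Such vectors $b\in E_B$ form a space of dimension at least one in type $\DA$, and at least two otherwise. Hence $\psi(\tau)=0$. These $\tau$ span $T_xX$, so the derivatives of $s$ stay in $\ker A$, which is therefore constant.
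\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
By Proposition \ref{prop:E} it remains to show that $f$ is linear in the setting of this section. Replacing $V$ by $V/K$, we may assume that $A$ is injective. It then defines a birational map from $\P(\cS)$ onto a subvariety $\Gamma\subset\P(\Lambda)$. By Lemma \ref{lem:Zv}, $\Gamma$ is the inverse image of a subvariety $R\subset R_0$, and the map $\Gamma\dashrightarrow\P(V)$ is constant on the general fibers $X_a$. We get a rational map $g:R\dashrightarrow\P(V)$, which restricts to $A^{-1}$ on $\P(E_A)$ for general $x$.

By Lemma \ref{lem:images}, either $R=R_0$, or $X$ is a spinor variety and $R$ is a divisor of degree one on $\P(\Lambda_x)$. So $R=R_0\cap\P(E_1)$, where $E_1$ is $E$ or a hyperplane. Thus $R$ is a projective space, or a quadric of dimension at least seven with at most one singular point. It is linearly normal, and its class group is generated by the hyperplane class.

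The indeterminacy locus of $g$ has codimension at least two. As $\Gamma\to R$ is flat, it meets a general $\P(E_A)$ in codimension at least two. Since $g$ is linear on $\P(E_A)$, it is induced by a linear map $L:E_1\to V$. Therefore
$$\cS_x=L(\Lambda_x\cap E_1)\qquad\text{for general }x.$$

The differential of $f$ takes values in $\Hom(\cS_x,L(E_1)/\cS_x)$, so $\dim E_B\le N-k-\dim\ker L$. By Lemma \ref{lem:images}, $L$ is injective in types $\DA$ and $\DC$, and $\dim\ker L\le1$ in types $\DB$ and $\DD$. Consider the reflexive sheaf $\cE=\ker(\Lambda\to(E/E_1)\otimes\cO_X)$. The map $L:\cE\to\cS$ is an isomorphism outside the subvarieties $X_a$, with $a$ a nonzero isotropic vector of $\ker L$ or of $E_1^\perp$. These have codimension at least four, so it is an isomorphism everywhere.

If $E_1=E$, this says that $f$ is linear. If $E_1=e^\perp$, then $e$ is not isotropic: otherwise $\cE$ would be a second syzygy of $\cO_{X_e}$, and would not be locally free. So $X$ is the variety of maximal isotropic subspaces of $E_1$, with tautological bundle $\cE$, and $f$ is again linear.\qed

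\section{Morphisms to varieties of exceptional type}\label{sec:exc}

Throughout this section $\cD$ has $n\ge5$ nodes. Let $F_1,\dots,F_n$ be basic invariants of $W$, of degrees $d_1\le\dots\le d_{n-2}<d_{n-1}<d_n=h$. Consider the cone of dimension $k$
$$M_k=\{F_1=\dots=F_{n-k}=0\}\subset\fh.$$

\subsection{The sheets of $M_2$}
The surface $M_2$ may be reducible. We describe its components by means of subspaces $U\subset\fh$ with reflection groups $H$ acting on them. We call these pairs, and their $W$-translates, \emph{sheets}.
\begin{itemize}
\item In types $\DA$, $\DB$, $\DC$ and $\DE_7$, take $U=\fh$ and $H=W$.
\item In type $\DD_n$, take a coordinate hyperplane, with $H$ of type $\DB_{n-1}$.
\item In types $\DE_6$ and $\DE_8$, let $w$ be the $(h/3)$-th power of a Coxeter element. The exponents are prime to $3$, so $w^2+w+1=0$. Take an eigenspace $U$ of $w$, and let $H$ be the centralizer of $w$.
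\end{itemize}
In each case some of the $F_i$, including $F_{n-1}$ and $F_n$, restrict to basic invariants of $H$. The others have the union of the sheets as their common zero set. For $\DE_6$ and $\DE_8$ these statements are results of Springer \cite[Sections 3 and 4]{Sp}; the invariants of the first group are those of degree divisible by $3$. Let $\Sigma_U\subset U$ be defined by all the basic invariants of $H$ except the last two. Then $M_2$ is the union of the surfaces $\Sigma_U$, and
$$C_H=\C[\Sigma_U]/(F_{n-1},F_n).$$

\begin{lemma}\label{lem:sheets}
The surfaces $\Sigma_U$ are normal and irreducible. In types $\DE_6$ and $\DE_8$, so is the threefold $M_3$.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:normal}. In type $\DA_n$ the restricted discriminant is that of the trinomial $z^{n+1}+pz+q$. For $H$ of type $\DB_r$ it is $q$ times that of $z^r+pz+q$. Both are squarefree.

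In types $\DE_6$, $\DE_7$, $\DE_8$ the discriminant of $H$ has degree $36$, $126$, $120$ (see (\ref{eq:planes}) below), and $(d_{n-1},d_n)$ is $(9,12)$, $(14,18)$, $(24,30)$. So its restriction is $\alpha F_{n-1}^r+\beta F_n^s$, with $(r,s)=(4,3)$, $(9,7)$, $(5,4)$. Both $d_{n-1}$ and $d_n$ are regular numbers for $W$, see \cite[Section 5]{Sp}. At a corresponding regular eigenvector exactly one $F_i$ is nonzero, and some translate of it lies in $\Sigma_U$. Hence $\alpha\beta\ne0$, and the restriction is squarefree.

For $M_3$ we use Brieskorn's theorem, see \cite[Section 8]{Sl}. It identifies $\fh/W$, with its grading and discriminant locus, with the base of the semiuniversal deformation of $x^3+z^s$, where $s=4$ for $\DE_6$ and $s=5$ for $\DE_8$. Over $M_3/W$ this deformation is
$$x^3+F_{n-2}\,x+z^s+F_{n-1}\,z+F_n.$$
For general values of $F_{n-2}$ and $F_{n-1}$, it has $2(s-1)=n$ distinct critical values. Since $\delta$ has degree $n$ in $F_n$, with constant leading coefficient, its restriction is squarefree.
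\end{proof}

In types $\DE_6$ and $\DE_8$ we can compute heights explicitly. For each root $\alpha$, the roots $\pm\alpha,\pm w\alpha,\pm w^2\alpha$ form a subsystem of type $\DA_2$. We call its span a \emph{plane of the sheet}. There are $12$, respectively $40$, such planes, and they partition the roots. The rotation that agrees with $w$ on one plane and fixes its orthogonal lies in $H$, and is a reflection of order three on $U$. This accounts for $24$, respectively $80$, reflections. These are all of them, because the degrees of $H$ are $6,9,12$, respectively $12,18,24,30$. By Lemma \ref{lem:height}, for a weight $u$,
\begin{equation}\label{eq:planes}
\hgt_H(u)=2\cdot\#\{\text{planes of the sheet not orthogonal to }u\}.
\end{equation}
Each of these planes contains two or three positive roots not orthogonal to $u$. Hence
\begin{equation}\label{eq:compare}
\tfrac23\hgt_W(u)\le\hgt_H(u)\le\hgt_W(u),
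\end{equation}
and the second inequality is an equality only if every plane contains a root orthogonal to $u$.

\subsection{Lifting the map in cohomology}
Let $f:X=\cD(I_0)\to Y=\cD'(j)$ be finite, with $I_0\ne\emptyset$, $\cD'$ of type $\DE$ or $\DF_4$, and $h(\cD')\le h$. We use primes for the objects attached to $\cD'$. Let $\lambda$ be the $j$-th fundamental weight and $W'_j$ its stabilizer. Then $u=f^*\lambda$ is dominant with support $I_0$, and $\hgt_W(u)=\dim X$.

By Borel's presentation, $H^\bullet(G/B,\C)=C_W$, and $H^\bullet(Y,\C)$ is the quotient of the polynomial ring $\C[\fh']^{W_j'}$ by the $F_i'$. So the pullback $H^\bullet(Y,\C)\to H^\bullet(X,\C)\subset C_W$ lifts to a morphism
$$\Phi:\fh\longrightarrow\fh'/W'_j$$
that preserves the gradings. It satisfies $\Phi^*\lambda=u$, and $\Phi^*F_i'$ lies in the ideal generated by the $F_l$ with $d_l\le d_i'$.

The cone $M_1$ is nonzero and $W$-stable, so it spans $\fh$, and $u$ does not vanish on it. Therefore some $\Phi^*F_i'$ does not vanish on $M_1$. This forces $h(\cD')=h$. Moreover, if $F'$ is the basic invariant of $W'$ of degree $h$, then $F_n$ appears in $\Phi^*F'$ with nonzero coefficient.

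\begin{lemma}\label{lem:degenerate}
If $\Phi^*F'_i$ vanishes on $M_2$ for all $F_i'\ne F'$, then $\cD$ is classical and $X$ is a projective space or a quadric.
\end{lemma}

\begin{proof}
The map $\Phi$ sends each irreducible surface $\Sigma_U$ into the image of a single line of $M_1'$. On this line $\lambda^h=\kappa F'$ for some constant $\kappa$. Hence $u^h=\kappa\,\Phi^*F'$ on $\Sigma_U$, and $\hgt_H(u)<h$ for every sheet.

If $H=W$, this says that $\dim X<h$, and we conclude by the list in Section \ref{sec:prelim}. In type $\DD_n$, the same list for $\DB_{n-1}$ shows that deleting any coordinate of $u$ leaves at most one nonzero coordinate. So $u$ has only one nonzero coordinate, and $X$ is a quadric. In types $\DE_6$ and $\DE_8$, the even number $\hgt_H(u)$ is at least $12$, respectively $38$, by (\ref{eq:compare}). This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:different}
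If $\cD\ne\cD'$, then $X$ is a projective space or a quadric.
\end{proposition}

\begin{proof}
For $\DF_4$, $\DE_6$, $\DE_7$, $\DE_8$, the two largest degrees are $(8,12)$, $(9,12)$, $(14,18)$, $(24,30)$. Since $h(\cD')=h$, either $\cD$ is classical and $d_{n-1}\ge h-2$, or $(\cD,\cD')=(\DE_6,\DF_4)$. In both cases all the $F_i'\ne F'$ have degree smaller than $d_{n-1}$, and Lemma \ref{lem:degenerate} applies.
\end{proof}

\begin{proposition}\label{prop:same}
If $\cD=\cD'$, then $f$ is an isomorphism.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:lau} it suffices to prove that $\dim X\ge\dim Y$. We drop the primes. The degrees are distinct, so we may write
$$\Phi^*F_i\equiv c_iF_i\pmod{F_1,\dots,F_{i-1}},\qquad c_i\in\C.$$
We have seen that $c_n\ne0$, and $c_{n-1}\ne0$ by Lemma \ref{lem:degenerate}. Thus $\Phi$ restricts to a finite map $M_2\to M_2/W_j$.

Suppose first that $\cD=\DE_7$, and set $M=M_2$; or that $\cD\ne\DE_7$ and $c_{n-2}\ne0$, and set $M=M_3$. Then $M$ is normal and irreducible by Lemma \ref{lem:sheets}, and $\Phi:M\to M/W_j$ is finite, hence surjective. On $M$, the $\Phi^*F_i$ generate the same ideal as the $F_i$. By Lemma \ref{lem:trace}, $f^*$ is injective, so $\dim X\ge\dim Y$.

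Suppose now that $\cD$ is $\DE_6$ or $\DE_8$ and that $c_{n-2}=0$. Then $\Phi$ maps the normal variety $M_3$ onto a single component of $M_2/W_j$, which is the image of some $\Sigma_U$. A general point of $\Sigma_U$ has trivial stabilizer in $W$, so it lies in only one sheet, and an element of $W$ mapping it into $U$ commutes with $w$. The normalization of that component is therefore $\Sigma_U/(H\cap W_j)$, and $\Phi$ lifts to
$$\Psi:M_3\longrightarrow\Sigma_U/(H\cap W_j).$$

It follows that $f^*$ factors through the $(H\cap W_j)$-invariants of $C_H$, so $\hgt_W(u)\le\hgt_H(\lambda)$. On the other hand, for every sheet $(U_1,H_1)$, the restriction of $\Psi$ to $\Sigma_{U_1}$ is finite and surjective. Lemma \ref{lem:trace} gives $\hgt_H(\lambda)\le\hgt_{H_1}(u)$. Together with (\ref{eq:compare}), we obtain
$$\dim X=\hgt_W(u)=\hgt_H(\lambda)=\hgt_{H_1}(u)\qquad\text{for every sheet }(U_1,H_1).$$
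All the subsystems of type $\DA_2$ are conjugate, so each of them contains a root orthogonal to $u$.

For a positive root $\gamma$, let $|\gamma|$ be the sum of its coefficients at the nodes of $I_0$. Assume that $|\gamma|\ge2$ for some $\gamma$, and take one of minimal height. Writing $\gamma=\beta+\alpha$, with $\beta$ positive and $\alpha$ simple, we get $|\alpha|=|\beta|=1$. Then no root of the subsystem spanned by $\alpha$ and $\beta$ is orthogonal to $u$, a contradiction. So $I_0$ is a single node, with coefficient one in the highest root. This excludes $\DE_8$, and gives $\dim X=16$ for $\DE_6$.

Hence $\hgt_H(\lambda)=16$. By (\ref{eq:planes}), four of the twelve planes are orthogonal to $\lambda$, and so also to $w\lambda$. They contain twelve positive roots spanning a subsystem of rank at most four, which must be $\DD_4$. The only maximal Levi subsystem of $\DE_6$ containing $\DD_4$ is $\DD_5$, so $\dim Y=16=\dim X$.
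\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The factorization through a finite morphism $f:X\to\cD'(j)$ was recalled in Section \ref{sec:prelim}.

If $\cD'$ is classical, then $\cD'(j)$ lies in a Grassmannian of subspaces of the natural representation $V$, and $\dim V\le h(\cD')+2$. The table in the introduction shows that $h(\cD)+2\le\nu(\cD)$ for $n\ge5$. So Theorem \ref{thm:linear} applies, and we are in case (1) or (2).

If $\cD'=\DG_2$, then $\dim X\le5<h(\cD)$, and we are in case (1).

If $\cD'$ is of type $\DE$ or $\DF_4$, Propositions \ref{prop:different} and \ref{prop:same} show that we are in case (1) or (3).\qed

\end{document}
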